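\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\Ci}{\mathcal C_\infty}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ident}{\mathbf 1}

\title{Multi-type contact processes on the percolation cluster of $\Zd$:\\
an elementary proof of local survival}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bertacchi and Zucca. If a quasi-transitive branching random walk on $\Zd$ is above its strong critical parameter, then it survives locally on the infinite cluster of any supercritical Bernoulli percolation, and it still does when at most $k$ particles per site are allowed, for $k$ large. Hence the strong critical parameter is the same on the lattice and on the cluster, and it is the limit of those of the $k$-type contact processes. The proof uses neither renormalization nor oriented percolation. A greedy partition shows that random marks of any positive density percolate along the cluster at some finite range. Local survival follows by sending one wave of particles out along these marks and a second wave back.

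\medskip\noindent
\emph{AMS subject classifications.} Primary 60K35; secondary 60K37.

\noindent
\emph{Key words.} Branching random walk, contact process, percolation cluster, critical parameters, region growing.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a branching random walk (BRW), individuals placed on the vertices of a graph die and reproduce independently of one another. Two features of real habitats are missing from this picture: a site can support only so many individuals, and the connections between sites are irregular. Allowing at most $k$ individuals per site gives the $k$-type contact process, and a standard irregular habitat is the infinite cluster of Bernoulli percolation. Models with both features were used in \cite{BLZ} to describe symbionts living on a population of hosts. We are concerned with the fact that, for large $k$, the two modifications together barely move the threshold for local survival.

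We first define the processes. Give $\Zd$ its nearest-neighbor edges and possibly some loops. Let $\mu(x,y)\ge0$ be bounded rates, positive exactly when $x$ and $y$ are joined by an edge. For a subgraph $G$, let $\mu_G$ equal $\mu$ on the edges of $G$ and zero elsewhere. Given $\lambda>0$ and $k\in\{1,2,\dots,\infty\}$, the \emph{$k$-type contact process on $G$} is the Markov chain $\{\eta_t\}_{t\ge0}$, on finite configurations with at most $k$ particles per vertex, with transitions
\begin{equation}\label{eq:rates}
\begin{aligned}
\eta&\to\eta-\delta_y &&\text{at rate }\ \eta(y),\\
\eta&\to\eta+\delta_y &&\text{at rate }\ \lambda\,\ident_{\{\eta(y)<k\}}\sum_x\eta(x)\mu_G(x,y).
\end{aligned}
\end{equation}
The case $k=\infty$ is the BRW. The process started from $\delta_o$ \emph{survives locally} if, with positive probability, $o$ is occupied at arbitrarily large times. For connected $G$ this property does not depend on $o$. The \emph{strong critical parameter} $\lambda_s^k(G,\mu)$ is the infimum of the $\lambda$ for which it holds. The \emph{weak critical parameter} $\lambda_w^k(G,\mu)$ is defined in the same way, asking only that with positive probability the population never vanish. We omit the superscript when $k=\infty$.

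Let $\omega$ be the graph of open edges in a Bernoulli bond percolation on $\Zd$ with parameter $p$; loops are always kept. We assume that the percolation is supercritical, that is, $p_c(\Zd)<p\le1$ (so that $d\ge2$). We write $\Ci$ for the infinite cluster, which almost surely exists and is unique \cite{Grimmett}. Removing edges or lowering $k$ can only reduce the population, so
\begin{equation}\label{eq:order}
\begin{aligned}
\lambda_s(\Zd,\mu)&\le\lambda_s(\Ci,\mu)\le\lambda_s^k(\Ci,\mu),\\
\lambda_s(\Zd,\mu)&\le\lambda_s^k(\Zd,\mu)\le\lambda_s^k(\Ci,\mu).
\end{aligned}
\end{equation}

On the full lattice, Bertacchi and Zucca \cite{BZ09} showed that $\lambda_s^k\to\lambda_s$ when $\mu$ is quasi-transitive (Definition~\ref{def:qt}). Discrete-time versions are due to Zucca \cite{Zucca} and, for global survival on Cayley graphs, to M\"uller \cite{Muller}. On $\Ci$, survival of a logistic variant was obtained in \cite{BLZ} for $p$ close to $1$. The whole supercritical phase was then settled by the following theorem, which is the main result of \cite{BZ15}.

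\begin{teo}[Bertacchi and Zucca]\label{thm:main}
Let $\mu$ be quasi-transitive on $\Zd$ and let $p>p_c(\Zd)$. For almost every realization of $\Ci$:
\begin{enumerate}
\item[(1)] $\lambda_s(\Ci,\mu)=\lambda_s(\Zd,\mu)$;
\item[(2)] $\lim_{k\to\infty}\lambda_s^k(\Ci,\mu)=\lim_{k\to\infty}\lambda_s^k(\Zd,\mu)=\lambda_s(\Zd,\mu)$.
\end{enumerate}
\end{teo}

The proof in \cite{BZ15} has three parts. A spatial approximation theorem, first moment estimates and the central limit theorem show that a fully open box passes many particles to nearby boxes with probability close to $1$. Pisztora's coarse graining \cite{Pisztora}, together with its planar counterpart \cite{CM}, provides a row of such boxes in $\Ci$ with bounded gaps. Finally, the process along this row is compared with a one-dependent oriented percolation, whose returns to the origin are derived from \cite{Durrett}.

We keep from \cite{BZ15} the idea of breeding particles in fully open regions, called seeds, and from \cite{BZ09} that of superposing independent truncated processes. The rest of the argument is different, and runs as follows.
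\begin{enumerate}
\item[(a)] One particle at a seed colonizes everything within cluster distance $M$ with probability at least $\alpha$, once $k$ is large. The constant $\alpha>0$ may be small, but it does not depend on $M$ (Lemma~\ref{lem:fill}).
\item[(b)] A small $\alpha$ is enough. A random selection of seeds, however sparse, contains an infinite chain with steps of length at most $M$, if $M$ is large (Lemmas~\ref{lem:marks} and~\ref{lem:seeds}).
\item[(c)] Give each seed two independent attempts at colonization. Along a chain of seeds where both succeed, the first attempts carry particles arbitrarily far from the starting point and the second attempts bring them back.
\end{enumerate}
The only probabilistic results we quote are the survival of supercritical Galton--Watson processes and the existence of the infinite cluster. Its uniqueness serves only to give it a name.

Several devices in the proof are borrowed. The partition in (b) is Awerbuch's region growing \cite{Awerbuch}, also called ball carving; it is a standard way to see that graphs of subexponential growth are hyperfinite, a property discussed in \cite{Elek}. Sprinkling goes back at least to \cite{ACCFR}. Detecting local survival through an embedded Galton--Watson process is classical (see, e.g., \cite{PS}), and so is reading an epidemic without reinfection as a static percolation \cite{Kuulasmaa}. A different comparison between the contact process and static percolation, which gives global survival, appears in \cite{JLM}. To our knowledge, the use of region growing in (b) and the return argument in (c) are new.

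The two other theorems of \cite{BZ15} follow, as they do there, by monotonicity. The second concerns the \emph{restrained BRW} of \cite{BPZ}, in which the factor $\lambda\ident_{\{\eta(y)<k\}}$ of \eqref{eq:rates} is replaced by $c(\eta(y)/N)$, for a nonincreasing function $c\ge0$.

\begin{cor}\label{cor:app}
Under the assumptions of Theorem~\ref{thm:main}, the following hold almost surely.
\begin{enumerate}
\item[(1)] If $\lambda_w(\Zd,\mu)=\lambda_s(\Zd,\mu)$, then $\lambda_w(\Ci,\mu)$, $\lim_k\lambda_w^k(\Ci,\mu)$ and $\lim_k\lambda_w^k(\Zd,\mu)$ all equal this value.
\item[(2)] If $c(0+)=c(0)>\lambda_s(\Zd,\mu)$, then for all large $N$ the restrained BRW survives locally on $\Ci$ and on $\Zd$.
\end{enumerate}
\end{cor}

\section{Basic definitions and preliminaries}\label{sec:prelim}

For a graph $G$ we write $|G|$ for the number of its vertices, $d_G$ for its distance, and $B_G(x,r)$ for the subgraph of $G$ induced by $\{y:d_G(x,y)\le r\}$. The subscript is dropped when $G=\Zd$. Note that $|B(x,r)|\le(2r+1)^d$. An \emph{$M$-chain in $G$} is an infinite sequence of distinct vertices $x_0,x_1,\dots$ with $d_G(x_i,x_{i+1})\le M$ for all $i$.

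\begin{defn}\label{def:qt}
A \emph{symmetry} of $\mu$ is a bijection $f$ of $\Zd$ with $\mu(f(x),f(y))=\mu(x,y)$ for all $x,y$. We call $\mu$ \emph{quasi-transitive} if there is a finite set $Z$ such that every vertex is the image of a point of $Z$ under some symmetry.
\end{defn}

A symmetry is a graph automorphism, so it maps balls to balls.

All our processes are dominated by a pure birth process with linear rates, and therefore do not explode. In the BRW on $G$, a particle at $x$ has on average $\lambda\mu_G(x,y)$ children at $y$ during its life. Its expected number of descendants of generation $n$ at $y$ is thus $\lambda^n\mu_G^{(n)}(x,y)$, where $\mu_G^{(n)}$ is the $n$th matrix power.

The following standard comparison says that a process with large capacity has room for several independent processes with small capacity. All processes in it have the same $\lambda$.

\begin{lem}\label{lem:compare}
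Let $G_1,\dots,G_j$ be subgraphs of $G$ such that no vertex lies in more than $D$ of them, and let $Dh\le k\le\infty$. Let $\xi^1,\dots,\xi^j$ be independent $h$-type contact processes on $G_1,\dots,G_j$, and let $\eta$ be the $k$-type contact process on $G$. If $\eta_0\ge\sum_i\xi_0^i$, there is a coupling in which $\eta_t\ge\sum_i\xi_t^i$ for all $t$.
\end{lem}

\begin{proof}
Put $\xi=\sum_i\xi^i$. At each site, let births in $\xi$ and in $\eta$ occur together at the smaller of their two rates, and do the same for deaths. While $\xi\le\eta$, the order can be broken only at a site $y$ with $\xi(y)=\eta(y)$. There the death rates are equal. If $\eta(y)<k$, the birth rate of $\eta$ at $y$ is at least that of $\xi$. If $\eta(y)=k$, then $\xi^i(y)=h$ whenever $y\in G_i$, so $\xi$ has no births at $y$. Hence the order is preserved.
\end{proof}

With $j=D=1$ this is monotonicity in the graph, in the capacity and in the initial configuration. In particular it gives \eqref{eq:order}.

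\section{Proofs and applications}\label{sec:proofs}

We prove three lemmas and then the theorem. The first lemma is the only estimate on the dynamics. What matters in it is that $\alpha$ is chosen before $M$.

\begin{lem}\label{lem:fill}
Let $\mu$ be quasi-transitive and $\lambda>\lambda_s(\Zd,\mu)$. There exist $m\ge1$ and $\alpha>0$ such that, for every $M\ge m$, there are $T>0$ and $h<\infty$ with the following property. If $x\in\Zd$ and $G$ is a connected graph with $B(x,m)\subseteq G\subseteq B(x,M)$, then the $h$-type contact process on $G$ started from $\delta_x$ occupies every vertex of $G$ at time $T$ with probability at least $\alpha$.
\end{lem}

\begin{proof}
By symmetry we may assume that $x$ belongs to the finite set $Z$. There is $n=n(x)\ge1$ with $\lambda^n\mu^{(n)}(x,x)>1$. Indeed, otherwise for each $\lambda'<\lambda$ the BRW with parameter $\lambda'$ started from $\delta_x$ would place at $x$ an expected total of at most $\sum_n(\lambda'/\lambda)^n<\infty$ particles, which would give $\lambda_s(\Zd,\mu)\ge\lambda$.

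Let $m=\max_{x\in Z}n(x)$, and run the BRW on $B(x,m)$ from $\delta_x$. Consider the descendants of generation $n$ located at $x$, then their own descendants of generation $n$ located at $x$, and so on. Closed walks of length $n$ from $x$ stay in $B(x,m)$, so these particles form a Galton--Watson process of mean $\lambda^n\mu^{(n)}(x,x)>1$. Thus this BRW survives with positive probability. Let $2\alpha$ be the smallest of these probabilities over $x\in Z$.

Now fix $M$ and $G$. The BRW $\zeta$ on $G$ started from $\delta_x$ survives with probability at least $2\alpha$. On survival its total size $|\zeta_t|$ tends to infinity, because the nonempty configurations are transient states and only finitely many have a given size. Since $G$ is finite and connected, there is $b>0$ such that the process started from one particle, anywhere in $G$, occupies all of $G$ at time $1$ with probability at least $b$. Distinct particles have independent progenies, so
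\[
\liminf_{t\to\infty}\Prob(\zeta_{t+1}\text{ occupies all of }G)
\ge\liminf_{t\to\infty}\E\bigl[1-(1-b)^{|\zeta_t|}\bigr]\ge2\alpha .
\]
There are finitely many pairs $(x,G)$, so for some $T$ the probability that $\zeta_T$ occupies all of $G$ exceeds $\alpha$ for each pair. The $h$-type process can be coupled to agree with $\zeta$ until $|\zeta_t|$ first exceeds $h$. The probability that this happens by time $T$ tends to $0$ as $h\to\infty$, and the claim follows.
\end{proof}

The next lemma takes the place of renormalization. We cut a graph into cells of bounded diameter, with so few edges between cells that each such edge can be given many vertices of its own. One of these vertices is then very likely to be marked.

\begin{lem}\label{lem:marks}
For all $\delta,q\in(0,1)$ there is $M=M(d,\delta,q)$ with the following property. Let $H$ be a subgraph of $\Zd$ on which Bernoulli bond percolation with parameter $q$ almost surely has an infinite cluster. Mark the vertices of $H$ independently, each with probability at least $\delta$. Then almost surely there is an $M$-chain in $H$ consisting of marked vertices.
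\end{lem}

\begin{proof}
Choose integers $N\ge1$ and $R$ such that
\[
1-(1-\delta)^N\ge q,\qquad\Bigl(1+\frac1{2dN}\Bigr)^R>(2R+1)^d .
\]
Enumerate the vertices of $H$, and build cells one at a time. Let $H'$ be the graph that remains after deleting the cells built so far, and let $v$ be its first vertex. Let $V_r$ be the vertex set of $B_{H'}(v,r)$, and $\partial V_r$ the set of edges of $H'$ that join $V_r$ to its complement. For some $r<R$ we have
\begin{equation}\label{eq:folner}
N\,|\partial V_r|\le|V_r|.
\end{equation}
Otherwise $|V_{r+1}|\ge|V_r|+|\partial V_r|/(2d)\ge(1+1/(2dN))|V_r|$ for every $r<R$, and so $|V_R|>(2R+1)^d$, which is impossible. Take this $V_r$ as the next cell. By \eqref{eq:folner} we can assign to the edges $e\in\partial V_r$ pairwise disjoint sets $S_e\subseteq V_r$ of $N$ vertices each.

The cells partition the vertices of $H$, and each has $d_H$-diameter at most $2R$. Call an edge of $H$ \emph{crossing} if it joins two different cells. Every crossing edge $e$ has received exactly one set $S_e$, which lies in the older of its two cells. These sets are pairwise disjoint and do not depend on the marks.

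Keep a crossing edge $e$ if $S_e$ contains a marked vertex, and keep all other edges of $H$. Edges are then kept independently, each with probability at least $q$. By hypothesis, almost surely there is an infinite self-avoiding path of kept edges. As cells are finite, this path uses infinitely many crossing edges, say $e_0,e_1,\dots$ in this order. Pick a marked vertex $x_i\in S_{e_i}$ for each $i$. These vertices are distinct. Since $e_i$ and $e_{i+1}$ touch a common cell, one can go from $x_i$ to $x_{i+1}$ through at most three cells and two crossing edges. Hence $d_H(x_i,x_{i+1})\le M:=6R+2$.
\end{proof}

Given $m\ge1$, call $x$ a \emph{seed} of $\omega$ if all edges of $B(x,m)$ are open. By holding back a small part of the percolation parameter, we can plant seeds as independent marks.

\begin{lem}\label{lem:seeds}
Let $p>p_c(\Zd)$, $m\ge1$ and $\beta\in(0,1)$. There is $M\ge m$ such that almost every $\omega$ has the following property. If the seeds of $\omega$ are selected independently, each with probability at least $\beta$, then almost surely there is an $M$-chain in $\omega$ consisting of selected seeds.
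\end{lem}

\begin{proof}
Choose $p'<p$ and $q<1$ with $qp'>p_c(\Zd)$, and put $\varepsilon=(p-p')/|B(0,m)|$. Let $H$ be a percolation with parameter $p'$ on $\Zd$, and for each $x$ let $\omega_x$ be a percolation with parameter $\varepsilon$ on $B(x,m)$, all independent. In the union of $H$ and the $\omega_x$, edges are open independently, each with probability at most $p'+\varepsilon|B(0,m)|=p$. By opening further edges independently, we may therefore construct $\omega$ so that it contains this union.

Let $(U_x)$ be uniform variables on $[0,1]$, independent of each other and of everything else. Mark $x$ if $\omega_x=B(x,m)$ and $U_x\le\beta$. The marks are i.i.d., have some density $\delta>0$, and are independent of $H$. Percolation with parameter $q$ on $H$ is percolation with parameter $qp'$ on $\Zd$. So, by Fubini's theorem, almost every $H$ satisfies the hypothesis of Lemma~\ref{lem:marks}.

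Take $M=\max\{m,M(d,\delta,q)\}$. Almost surely $H$ contains an $M$-chain of marked vertices, and this is an $M$-chain in $\omega$ of seeds with $U_x\le\beta$. Since $(U_x)$ is independent of $\omega$, Fubini's theorem gives the claim when all selection probabilities equal $\beta$. Larger probabilities only add selected seeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\lambda>\lambda_s(\Zd,\mu)$. Take $m$ and $\alpha$ from Lemma~\ref{lem:fill}, then $M$ from Lemma~\ref{lem:seeds} with $\beta=\alpha^2$, and then $T$ and $h$ from Lemma~\ref{lem:fill}. Fix any $\omega$ that has a unique infinite cluster and the property in Lemma~\ref{lem:seeds}. We show that the $k$-type contact process $\eta$ on $\Ci$ survives locally whenever $k\ge h|B(0,M)|$. Letting $\lambda$ decrease to $\lambda_s(\Zd,\mu)$ along a sequence then gives $\limsup_k\lambda_s^k(\Ci,\mu)\le\lambda_s(\Zd,\mu)$ almost surely. Both statements follow from this and \eqref{eq:order}.

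\smallskip
\emph{Successful seeds.} For each seed $x$ let $G_x=B_\omega(x,M)$, a connected graph with $B(x,m)\subseteq G_x\subseteq B(x,M)$. Let $\xi^x$ be independent $h$-type contact processes on the $G_x$, started from $\delta_x$. Let $W$ be the set of seeds $x$ for which $\xi_T^x$ occupies all of $G_x$, and let $W'$ be an independent copy of $W$. By Lemma~\ref{lem:fill}, seeds belong to $W\cap W'$ independently, each with probability at least $\alpha^2$. By Lemma~\ref{lem:seeds} and countability, there is a vertex $o$ such that the event
\[
F=\{\text{some $M$-chain in $\omega$ starts at $o$ and is contained in }W\cap W'\}
\]
has positive probability. Necessarily $o\in\Ci$.

\smallskip
\emph{Waves.} For a finite set $A\subseteq\Ci$, define the \emph{$W$-wave from $A$} to be the sequence of disjoint finite sets of vertices
\[
A_0=A,\qquad A_{n+1}=\Bigl(\bigcup_{x\in A_n\cap W}G_x\Bigr)\setminus(A_0\cup\dots\cup A_n).
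\]
If $\eta_0\ge\ident_A$, then $\eta$ and $W$ can be coupled so that
\begin{equation}\label{eq:wave}
\eta_{nT}\ge\ident_{A_n}\qquad\text{for all }n\ge0 .
\end{equation}
Indeed, suppose the coupling has been built up to time $nT$, using only the $\xi^x$ with $x\in A_0\cup\dots\cup A_{n-1}$. These determine $A_n$, and the $\xi^x$ attached to the seeds in $A_n$ have not been used yet. No vertex lies in more than $|B(0,M)|$ of the graphs $G_x$. So Lemma~\ref{lem:compare} lets us run these $\xi^x$ below $\eta$ during $[nT,(n+1)T]$, and then $\eta_{(n+1)T}\ge\ident_{A_{n+1}}$. The $\xi^x$ that are never used are sampled independently at the end.

Let $u(A)$ be the probability that the $W$-wave from $A$ reaches $o$, that is, that $o\in\bigcup_nA_n$. By \eqref{eq:wave}, the process started from any configuration above $\ident_A$ occupies $o$ at some time with probability at least $u(A)$.

\smallskip
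\emph{Going out and coming back.} Start from $\eta_0=\delta_o$, let $(A_n)$ be the $W$-wave from $\{o\}$, and fix $n$. By the Markov property at time $nT$, by \eqref{eq:wave}, and because $W'$ is independent of $A_n$,
\begin{equation}\label{eq:return}
\Prob\bigl(\eta_t(o)\ge1\text{ for some }t\ge nT\bigr)\ge\E[u(A_n)]
=\Prob(\text{the $W'$-wave from $A_n$ reaches }o).
\end{equation}
Suppose that $F$ occurs, with chain $o=x_0,x_1,\dots$. We have $x_i\in W$ and $x_{i+1}\in G_{x_i}$ for all $i$. By induction each $x_i$ lies in some $A_{n_i}$, where $n_0=0$ and $n_{i+1}\le n_i+1$. Moreover $n_i\to\infty$, since the $x_i$ are distinct and each set of the wave is finite. Hence $x_j\in A_n$ for some $j$. We also have $x_i\in W'$ and $x_{i-1}\in G_{x_i}$ for all $i\ge1$. So the $W'$-wave from $A_n$ reaches each of $x_j,x_{j-1},\dots,x_0=o$.

The right-hand side of \eqref{eq:return} is therefore at least $\Prob(F)$, for every $n$. Letting $n\to\infty$, we conclude that $o$ is occupied at arbitrarily large times with probability at least $\Prob(F)>0$.
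\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:app}]
(1) By Lemma~\ref{lem:compare}, each of $\lambda_w(\Ci,\mu)$, $\lambda_w^k(\Ci,\mu)$ and $\lambda_w^k(\Zd,\mu)$ lies between $\lambda_w(\Zd,\mu)$ and $\lambda_s^k(\Ci,\mu)$. Now apply Theorem~\ref{thm:main}.

(2) Fix $\lambda$ with $\lambda_s(\Zd,\mu)<\lambda<c(0)$. The preceding proof gives $k$ such that the $k$-type contact process with parameter $\lambda$ survives locally on almost every $\Ci$. For large $N$ we have $c(i/N)\ge\lambda$ for all $i<k$. The comparison of rates in Lemma~\ref{lem:compare} then shows that the restrained BRW, on $\Ci$ or on $\Zd$, dominates this process.
\end{proof}

\begin{rem}
The geometry of $\Zd$ was used only to bound degrees and to find $R$ in Lemma~\ref{lem:marks}, and subexponential growth suffices for the latter. Let $X$ be a connected, locally finite, nonoriented graph with $|B_X(x,r)|^{1/r}\to1$, carrying quasi-transitive rates $\mu$. Replace $2d$ by the maximal degree, and both $|B(0,r)|$ and $(2r+1)^d$ by $\max_x|B_X(x,r)|$. The same proof then shows that, if $p>p_c(X)$ and $\lambda>\lambda_s(X,\mu)$, for all large $k$ the $k$-type contact process almost surely survives locally on some infinite cluster.
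\end{rem}

\end{document}
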